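\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}
\def\C{{\mathbb C}}
\def\CP{{\mathbb C}{\mathbb P}^1}
\def\P{{\mathcal P}}
\def\phi{\varphi}
\def\t{\widetilde}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Dependencies between Poincar\'e functions]{A short proof of Pakovich's theorem on algebraic dependencies between Poincar\'e functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pakovich proved that every algebraic relation between two Poincar\'e functions of non-special rational functions comes from a pair of semiconjugacies. His proof uses Ritt's theorem on commuting rational functions, the classification of invariant curves in $(\CP)^2$, and the theory of generalized Latt\`es maps. We give a proof that uses none of these. Its tools are degrees of field extensions and the Riemann--Hurwitz formula. Ritt's theorem follows as a corollary.
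\end{abstract}
\maketitle

\section{Introduction}
Let $z_0$ be a repelling fixed point, with multiplier $\lambda$, of a rational function $A$ of degree at least two. A function $\P$ meromorphic on $\C$ is a \emph{Poincar\'e function} of $A$ at $z_0$ if
\[
\P(0)=z_0,\qquad \deg_0\P=1,\qquad \P(\lambda z)=A\circ \P(z).
\]
Here and below, $\deg_z$ is the local degree at $z$ of a map to $\CP$. Such a function always exists, and all the others have the form $\P(az)$, $a\in\C^*$ (see \cite{mil}). Latt\`es maps and the conjugates of $z^{\pm n}$ and $\pm T_n$ are called \emph{special}.

The purpose of this paper is to give a short proof of the main theorem of \cite{pak}.

\begin{theorem}[Pakovich]\label{main}
For $i=1,2$, let $A_i$ be a non-special rational function of degree at least two, and $z_i$ a repelling fixed point of $A_i$. Let $C:f(x,y)=0$ be an irreducible algebraic curve, and $d_1,d_2$ coprime positive integers. If
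\begin{equation}\label{rel}
f\big(\P_1(z^{d_1}),\P_2(z^{d_2})\big)=0
\end{equation}
for some Poincar\'e functions $\P_i$ of $A_i$ at $z_i$, then the genus of $C$ is zero.

Suppose that $C$ has genus zero, and let $z\mapsto(X_1(z),X_2(z))$ be a generically one-to-one rational parametrization of $C$. Then Poincar\'e functions satisfying \eqref{rel} exist if and only if there are positive integers $l_1,l_2,k$, a rational function $B$, and a repelling fixed point $z_0$ of $B$ such that
\begin{equation}\label{semi}
A_i^{\circ l_i}\circ X_i=X_i\circ B,\qquad X_i(z_0)=z_i,\qquad \deg_{z_0}X_i=kd_i,\qquad i=1,2.
\end{equation}
\end{theorem}

The hard part of Theorem \ref{main} is to find a multiplicative relation between the multipliers at $z_1$ and $z_2$. As in \cite{pak}, this comes down to a statement about a single function.

\begin{theorem}\label{mult}
Let $\P$ be a Poincar\'e function of a non-special rational function $A$ at a fixed point with multiplier $\lambda$, and let $c\in\C^*$. If $\P(z)$ and $\P(cz)$ are algebraically dependent, then $c^a=\lambda^b$ for some integers $a\geq 1$ and $b$.
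\end{theorem}

In \cite{pak}, which contains the only proof of Theorem \ref{main} known to us, this step rests on three substantial results. First, $A$ is lifted through a semiconjugacy to a function that is not a generalized Latt\`es map (\cite{inv}, Theorem 4.14). Next, the classification of $(A,A)$-invariant curves for such functions (\cite{inv}, Theorem 1.2) produces functions commuting with $A$. Finally, one applies Ritt's theorem, proved by an algebraic method in \cite{ritt}, by a dynamical method in \cite{er}, and in a quantitative form in \cite{fin}. Related rigidity statements have also been obtained from local symmetries of Julia sets and of measures of maximal entropy (\cite{lev}, \cite{dfg}, \cite{jx}).

We use none of these results. From dynamics we need only basic properties of Poincar\'e functions and the standard descriptions of special functions, recalled in Section \ref{s21}. In particular, Ritt's theorem becomes a consequence of the argument.

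\begin{corollary}[Ritt]\label{ritt}
Two commuting non-special rational functions of degree at least two have a common iterate.
\end{corollary}

Our approach is to consider all the fields generated by consecutive terms of the sequence $\P(c^nz)$, $n\in\mathbb Z$. They have genus zero, and we show that this prevents them from growing indefinitely in both directions. Consequently, after $\P$ is replaced by a generator of one of these fields, one of the functions $\P(z)$, $\P(cz)$ is a rational function of the other, at least if $c$ is not a root of unity. Thus the ``degree'' of $c$, a priori only a rational number, is an integer or the reciprocal of an integer. These degrees form a group, which therefore has to be cyclic.

Several ingredients have earlier sources. The use of the ramification of a Poincar\'e function in functional equations goes back to Eremenko \cite{er}. Lemma \ref{square} is a version of Pakovich's genus bound (\cite{cur}, Section 3), which we prove directly; in \cite{orb}, that bound is applied to the tower formed by the iterates of a rational function. The numbers $p$ and $q$ in the proof of Proposition \ref{key} are limit degrees in the sense of Cohn \cite{cohn}, and their use was suggested by Willis's theory of commuting automorphisms (\cite{wil}; see also \cite{ch}). The argument of Lemma \ref{field} is standard (cf.\ \cite{inv}, Theorem 4.1), and the deduction of Theorem \ref{main} from Theorem \ref{mult} follows \cite{pak}, with some shortcuts. What is new is the proof of Proposition \ref{key} and its use to obtain Theorem \ref{mult}.

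The paper has two further sections. In Section \ref{s2}, we recall the facts about special functions and prove two inequalities for Euler characteristics. In Section \ref{s3}, we prove the results stated above.

\section{Special functions and Euler characteristics}\label{s2}
\subsection{Special functions}\label{s21}
Let $A$ be a rational function of degree at least two. Its \emph{exceptional set} $E_A$ is the largest finite set that is completely invariant under $A$. It has at most two points, and it is exactly the set of values omitted by any Poincar\'e function of $A$ (\cite{mil2}, \S1). The following conditions are equivalent (\cite{mil2}, \S2, Lemma 3.8, and Theorem 4.1):
\begin{enumerate}
\item[(a)] $A$ is special;
\item[(b)] $A\circ\Theta=\Theta\circ L$ for some affine self-map $L$ of a cylinder or torus $\C/\Lambda$ and some finite-to-one holomorphic map $\Theta:\C/\Lambda\to\CP\setminus E_A$;
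\item[(c)] there is a function $r:\CP\setminus E_A\to\mathbb N$, equal to one outside the postcritical set of $A$, such that $r(A(x))=r(x)\deg_xA$ for all $x\notin E_A$.
\end{enumerate}
Condition (c) says that $A$ is postcritically finite with Euclidean Thurston orbifold. Since $A$ and its iterates have the same orbifold, iterates of a non-special function are non-special.

\subsection{Euler characteristics}
For a function $\nu:\CP\to(0,\infty]$ with $\nu\geq 1$ outside a finite set, put
\[
\chi(\nu)=2-\sum_{x\in\CP}\Big(1-\frac1{\nu(x)}\Big),
\]
the value $-\infty$ being allowed. For a non-constant rational function $V$, put
\[
V^*\nu(x)=\frac{\nu(V(x))}{\deg_xV}.
\]
If $\nu=1$ outside a finite set, then
\begin{equation}\label{rh}
\chi(V^*\nu)=\chi(\nu)\deg V.
\end{equation}
This follows from the Riemann--Hurwitz formula on summing the identity
\[
1-\frac1{V^*\nu(x)}=(1-\deg_xV)+\Big(1-\frac1{\nu(V(x))}\Big)\deg_xV.
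\]

For a non-constant holomorphic map $\phi$ from $\C$ or $\CP$ to $\CP$, we set
\[
\nu_\phi(x)=\sup\{\deg_z\phi:\ \phi(z)=x\}
\]
if $\phi$ takes the value $x$, and $\nu_\phi(x)=\infty$ if $\phi$ omits $x$. Rational functions are always regarded as maps defined on $\CP$.

\begin{lemma}\label{neg}
If $\P$ is a Poincar\'e function of a non-special rational function $A$, then $\chi(\nu_\P)<0$.
\end{lemma}

\begin{proof}
Write $\nu=\nu_\P$ and suppose that $\chi(\nu)\geq0$. Then $\nu=1$ outside a finite set. The equalities $\deg_{\lambda z}\P=\deg_z\P\cdot\deg_{\P(z)}A$ and $A(E_A)=E_A$ give $A^*\nu\geq\nu$. Hence, by \eqref{rh},
\[
\chi(\nu)\deg A=\chi(A^*\nu)\leq\chi(\nu).
\]
Since $\chi(\nu)\geq 0$, equality holds, and so $A^*\nu=\nu$. In particular, the finite set where $\nu=\infty$ is completely invariant, and therefore $\nu$ is finite outside $E_A$. Moreover, $\P(z)=A^{\circ n}\circ\P(\lambda^{-n}z)$ and $\P$ is injective near zero, so every critical value of $\P$ lies in the postcritical set of $A$. Thus $\nu$ satisfies (c), a contradiction.
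\end{proof}

\begin{lemma}\label{square}
Let $U,V,\t U,\t V$ be non-constant rational functions such that the diagram
\[
\begin{CD}
\CP @>\t V>> \CP\\
@V\t UVV @VVUV\\
\CP @>V>> \CP
\end{CD}
\]
commutes, $\deg\t U=\deg U$, and $\C(\t U,\t V)=\C(z)$. Then
\[
\chi(\nu_U)\deg V\geq 4-2\deg U.
\]
\end{lemma}

\begin{proof}
The map $t\mapsto(\t V(t),\t U(t))$ is generically one-to-one and takes values in the curve $\Gamma\subset(\CP)^2$ defined by $U(x)=V(y)$. For all but finitely many $y$, the function $\t V$ therefore maps the $\deg U$ points of $\t U^{-1}(y)$ injectively into $U^{-1}(V(y))$, and hence onto it. So the image of our map is a compact set with finite complement in $\Gamma$. As $\Gamma$ has no isolated points, the image is all of $\Gamma$.

Suppose that $y$ is not a critical value of $\t U$. For any $x\in U^{-1}(V(y))$, choose $t$ mapped to $(x,y)$. Then
\[
\deg_yV=\deg_t(V\circ\t U)=\deg_t(U\circ\t V)\geq\deg_xU.
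\]
Thus $V^*\nu_U(y)\leq1$. Since $\t U$ has at most $2\deg U-2$ critical values, it follows that $\chi(V^*\nu_U)\geq2-(2\deg U-2)$. It remains to apply \eqref{rh}.
\end{proof}

\section{Fields generated by Poincar\'e functions}\label{s3}
All fields below are subfields of the field of meromorphic functions on $\C$, on which $\C^*$ acts by the automorphisms $\sigma_cu(z)=u(cz)$. For non-constant $u$ and $v$, we write $u\sim v$ if they are algebraically dependent over $\C$. This is an equivalence relation, and every $\sigma_c$ respects it.

\begin{lemma}\label{field}
Let $A$ be a non-special rational function of degree at least two, and $u$ a non-constant meromorphic function with $\sigma_\lambda u=A\circ u$. Let $K$ be a finite extension of $\C(u)$ with $\sigma_\lambda K\subseteq K$. Then $K=\C(\phi)$, where $\sigma_\lambda\phi=B\circ\phi$ for a non-special rational function $B$ of degree $\deg A$. If $u$ is a Poincar\'e function of $A$, then $\phi$ is a Poincar\'e function of $B$.
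\end{lemma}

\begin{proof}
Let $S$ be the compact Riemann surface with function field $K$. The element $u\in K$ and the embedding $\sigma_\lambda:K\to K$ define non-constant holomorphic maps $X:S\to\CP$ and $B:S\to S$ with $A\circ X=X\circ B$. Thus $\deg B=\deg A\geq2$, and $S$ is a sphere or a torus by the Riemann--Hurwitz formula. The finite set $X^{-1}(E_A)$ is completely invariant under $B$.

If $S$ were a torus, then $B$ would be affine and unramified, $X^{-1}(E_A)$ would be empty, and $A$ would satisfy (b). Hence $S=\CP$, that is, $K=\C(\phi)$ with $u=X\circ\phi$ and $\sigma_\lambda\phi=B\circ\phi$. Moreover, $X^{-1}(E_A)\subseteq E_B$. So if $B$ satisfied (b) with a map $\Theta$, then $A$ would satisfy (b) with $X\circ\Theta$. Therefore $B$ is non-special. Finally, $\deg_0u=1$ implies $\deg_0\phi=1$, and then $\phi(0)$ is a fixed point of $B$ with multiplier $\lambda$.
\end{proof}

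The next proposition is the main step.

\begin{proposition}\label{key}
Let $\P$ be a Poincar\'e function of a non-special rational function $A$. Suppose that $\sigma_c\P\sim\P$, where $|c|\geq1$ and $c$ is not a root of unity. Then there exist a meromorphic function $\phi\sim\P$ and a rational function $R$ of degree at least two such that $\sigma_c\phi=R\circ\phi$.
\end{proposition}

\begin{proof}
Let $\lambda$ be the multiplier of $A$ at $\P(0)$. Put $\sigma=\sigma_{1/c}$, and for integers $i\leq j$ put
\[
K_{i,j}=\C(\sigma^i\P,\sigma^{i+1}\P,\dots,\sigma^j\P).
\]
The functions $\sigma^k\P$ are pairwise dependent Poincar\'e functions of $A$. Hence $K_{i,j}$ is finite over $\C(\sigma^i\P)$, and $\sigma_\lambda K_{i,j}\subseteq K_{i,j}$. By Lemma \ref{field}, $K_{i,j}=\C(\phi_{i,j})$, where $\phi_{i,j}$ is a Poincar\'e function of a non-special rational function.

\smallskip
\noindent\emph{Step 1: making the degrees constant.}
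Since $\sigma K_{i,j}=K_{i+1,j+1}$, the degrees
\[
p_n=[K_{i,j+1}:K_{i,j}],\qquad q_n=[K_{i-1,j}:K_{i,j}]
\]
depend only on $n=j-i$. Here $p_n$ is the degree of $\sigma\P$ over $K_{-n,0}$, and $q_n$ is the degree of $\sigma^{-1}\P$ over $K_{0,n}$. So both sequences are non-increasing, and they are constant for $n\geq N$, say. Replacing $\P$ by $\phi_{0,N}\sim\P$, and $A$ by the corresponding rational function, affects neither the hypotheses nor the conclusion, and turns $K_{i,j}$ into $K_{i,j+N}$. We may therefore assume that
\begin{equation}\label{pq}
[K_{i,j+1}:K_{i,j}]=p,\qquad [K_{i-1,j}:K_{i,j}]=q\qquad\text{for all } i\leq j.
\end{equation}
It is now enough to show that $p\geq2$ and $q=1$. Indeed, $q=1$ means that $\sigma_c\P=R\circ\P$ for a rational function $R$, and $\deg R=[K_{-1,0}:K_{-1,-1}]=p$.

Define rational functions $U_n$ and $V_m$ by
\begin{equation}\label{uv}
\P=U_n\circ\phi_{0,n}=V_m\circ\phi_{-m,0}.
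\end{equation}
By \eqref{pq}, we have $\deg U_n=p^n$ and $\deg V_m=q^m$.

\smallskip
\noindent\emph{Step 2: $p\geq 2$, and $\chi(\nu_{U_n})<0$ for large $n$.}
Fix $z\in\C$. If $z$ is a critical point of $\phi_{0,n}$, then it is critical for each of $\P,\sigma\P,\dots,\sigma^n\P$, so that $z,z/c,\dots,z/c^n$ are critical points of $\P$. In particular, $z\neq0$. By the assumptions on $c$, these are $n+1$ distinct points of the closed disk of radius $|z|$ about zero. This disk contains only finitely many critical points of $\P$. Hence $\deg_z\phi_{0,n}=1$ for all large $n$, and \eqref{uv} gives
\begin{equation}\label{loc}
\nu_{U_n}(\P(z))\geq\deg_z\P\qquad\text{for all large } n.
\end{equation}

The function $\P$ has a critical point, since otherwise $\chi(\nu_\P)=2-|E_A|\geq0$, contrary to Lemma \ref{neg}. By \eqref{loc}, some $U_n$ has a critical point too, and so $p\geq2$.

If $\P$ omits a value $x$, then $\phi_{0,n}$ omits the set $U_n^{-1}(x)$. This set then has at most two points, whence $\nu_{U_n}(x)\geq p^n/2$. Together with \eqref{loc}, this shows that
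\[
\liminf_{n\to\infty}\nu_{U_n}(x)\geq\nu_\P(x)\qquad\text{for every }x\in\CP.
\]
By Lemma \ref{neg}, the sum of $1-1/\nu_\P(x)$ over some finite set exceeds two. The same is then true for $\nu_{U_n}$ when $n$ is large, and hence $\chi(\nu_{U_n})<0$.

\smallskip
\noindent\emph{Step 3: $q=1$.}
Fix $n$ with $\chi(\nu_{U_n})<0$. For $m\geq1$, define rational functions $\t U,\t V$ by
\[
\phi_{-m,0}=\t U\circ\phi_{-m,n},\qquad \phi_{0,n}=\t V\circ\phi_{-m,n}.
\]
Then $U_n\circ\t V=V_m\circ\t U$ by \eqref{uv}, and $\deg\t U=[K_{-m,n}:K_{-m,0}]=p^n$ by \eqref{pq}. Also $\C(\t U,\t V)=\C(z)$, because $K_{-m,0}$ and $K_{0,n}$ generate $K_{-m,n}$. Thus Lemma \ref{square} yields
\[
q^m\chi(\nu_{U_n})\geq4-2p^n.
\]
Since $m$ is arbitrary and $\chi(\nu_{U_n})<0$, we conclude that $q=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mult}]
The set $G=\{c\in\C^*:\sigma_c\P\sim\P\}$ is a group containing $\lambda$. For $u\sim v$, put
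\[
(u:v)=\frac{[K:\C(v)]}{[K:\C(u)]},
\]
where $K$ is any finite extension of $\C(u,v)$. This number does not depend on $K$, and
\[
(u:v)(v:w)=(u:w),\qquad(\sigma_cu:\sigma_cv)=(u:v),\qquad(u:R\circ u)=\deg R
\]
for every non-constant rational function $R$. For $c\in G$, put $\delta(c)=(\P:\sigma_c\P)$. If $u\sim\P$, then
\[
(u:\sigma_cu)=(u:\P)(\P:\sigma_c\P)(\sigma_c\P:\sigma_cu)=\delta(c).
\]
Taking $u=\sigma_{c'}\P$ with $c'\in G$, we see that $\delta:G\to\mathbb Q_{>0}$ is a homomorphism.

If $c\in G$ is a root of unity, then $\delta(c)=1$. Otherwise, Proposition \ref{key}, applied to $c$ or $1/c$, shows that $\delta(c)\geq2$ or $\delta(c)\leq1/2$. Hence the kernel of $\delta$ consists of roots of unity, while its image is discrete in $\mathbb R_{>0}$ and therefore cyclic. Since $\delta(\lambda)=\deg A\neq1$, for every $c\in G$ there are integers $a\geq1$ and $b$ with $\delta(c^a\lambda^{-b})=1$. Thus $c^a\lambda^{-b}$ is a root of unity, and it remains to multiply $a$ and $b$ by its order.
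\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\lambda_i$ be the multiplier of $A_i$ at $z_i$. Assume \eqref{rel}, and put $u_i(z)=\P_i(z^{d_i})$. Then $u_1\sim u_2$, so that
\[
\sigma_{\lambda_2}u_1\sim\sigma_{\lambda_2}u_2=A_2^{\circ d_2}\circ u_2\sim u_1.
\]
Writing $z$ in place of $z^{d_1}$, we obtain $\P_1(\lambda_2^{d_1}z)\sim\P_1(z)$. By Theorem \ref{mult} and the inequalities $|\lambda_i|>1$, there are positive integers $r_1,r_2$ with $\lambda_1^{r_1}=\lambda_2^{r_2}$. Denote this number by $\mu$ and put $l_i=r_id_i$. Then
\begin{equation}\label{mu}
\sigma_\mu u_i=A_i^{\circ l_i}\circ u_i,\qquad i=1,2.
\end{equation}
Hence Lemma \ref{field} applies to the extension $K=\C(u_1,u_2)$ of $\C(u_1)$. As $K$ is the function field of $C$, the genus of $C$ is zero.

A generically one-to-one parametrization $(X_1,X_2)$ of $C$ defines an isomorphism $\C(z)\to K$ sending $X_i$ to $u_i$. Let $\phi$ be the image of $z$, so that $K=\C(\phi)$ and $u_i=X_i\circ\phi$. Since $\sigma_\mu K\subseteq K$, we have $\sigma_\mu\phi=B\circ\phi$ for a rational function $B$, and \eqref{mu} becomes $X_i\circ B=A_i^{\circ l_i}\circ X_i$. The point $z_0=\phi(0)$ is fixed by $B$, and
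\[
X_i(z_0)=z_i,\qquad d_i=\deg_0u_i=\deg_{z_0}X_i\cdot\deg_0\phi.
\]
Since $d_1$ and $d_2$ are coprime, $\deg_0\phi=1$. Therefore the multiplier of $B$ at $z_0$ is $\mu$, the point $z_0$ is repelling, and \eqref{semi} holds with $k=1$.

Conversely, assume \eqref{semi}. Let $\mu$ be the multiplier of $B$ at $z_0$, and let $\phi$, $\P_1$, $\P_2$ be any Poincar\'e functions of $B$, $A_1$, $A_2$ at $z_0$, $z_1$, $z_2$. The germ $g_i=\P_i^{-1}\circ X_i\circ\phi$, where $\P_i^{-1}(z_i)=0$, vanishes at zero to order $kd_i$ and satisfies $g_i(\mu z)=\lambda_i^{l_i}g_i(z)$. Since the powers of $\mu$ are distinct, its Taylor series has only one term: $g_i=a_iz^{kd_i}$ with $a_i\neq0$. Thus $X_i\circ\phi(z)=\P_i(a_iz^{kd_i})$ on $\C$, and $f(X_1,X_2)=0$ gives
\[
f\big(\P_1(a_1z^{kd_1}),\P_2(a_2z^{kd_2})\big)=0.
\]
Writing $z$ in place of $z^k$, we obtain \eqref{rel} for the Poincar\'e functions $\P_i(a_iz)$.
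\end{proof}

\begin{proof}[Proof of Corollary \ref{ritt}]
We use the classical reduction of Fatou and Julia. Let $A$ and $W$ be the given functions. Passing to an iterate, we may assume that $A$ has a repelling fixed point. If $x$ is a fixed point of $A$ with multiplier $\lambda$, then $W(x)$ is a fixed point of $A$ with multiplier $\lambda^{\deg_xW}$. So $W$ maps the finite set of repelling fixed points of $A$ into itself, and, passing to an iterate of $W$, we may assume that it fixes one of them, say $x$. Then $\lambda^{\deg_xW}=\lambda$, whence $\deg_xW=1$.

Let $\P$ be a Poincar\'e function of $A$ at $x$. The computation with germs above shows that $W\circ\P(z)=\P(cz)$ for some $c\in\C^*$. By Theorem \ref{mult}, $c^a=\lambda^b$ with $a\geq1$. Applying $\delta$, we get $(\deg W)^a=(\deg A)^b$, so $b\geq1$. Hence $W^{\circ a}\circ\P=A^{\circ b}\circ\P$, and $W^{\circ a}=A^{\circ b}$.
\end{proof}

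\end{document}
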